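\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand\Zp{\mathbb{Z}_p}
\newcommand\Qp{\mathbb{Q}_p}
\newcommand\M{\mathcal{M}}
\newcommand\MHB{\mathcal{M}^{HB}}
\newcommand\T{\mathcal{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\Lt{\otimes^{\mathbb{L}}}

\begin{document}
\title{Antispecial cycles, resultants and degenerate Hirzebruch--Zagier cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
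We give short proofs of Terstiege's theorems on antispecial cycles and degenerate Hirzebruch--Zagier cycles, for every odd prime. An antispecial cycle is shown to be cut out by a vector field. Blowing down to a projective line, we find that the intersection multiplicity of two such cycles is the valuation of a resultant minus the number of blow-ups. We then compare this expression directly with the derivative of a representation density.
\end{abstract}

\section*{Introduction}

Fix an odd prime $p$ and an algebraically closed field $k$ of characteristic $p$. Put $W=W(k)$, write $\nu$ for the $p$-adic valuation, and choose a nonsquare $\Delta\in\Zp^\times$. For any uniformizer $\pi$ of $\Zp$, the maximal order of the quaternion division algebra $B$ over $\Qp$ has a presentation
\[
O_B=\Zp[\delta,\Pi],\qquad \delta^2=\Delta,\quad \Pi^2=\pi,\quad \Pi\delta=-\delta\Pi .
\]
An action of $\mathbb{Z}_{p^2}=\Zp[\delta]$ on a $p$-divisible group $X$ over $S$ is \emph{special} if $\Lie X$ is an invertible $\mathbb{Z}_{p^2}\otimes\cO_S$-module. A \emph{special formal $O_B$-module} is a formal $p$-divisible group of height $4$ with an $O_B$-action whose restriction to $\mathbb{Z}_{p^2}$ is special. Fix one, $\mathbb{X}$, over $k$. The Drinfeld space $\M$ over $\Spf W$ classifies special formal $O_B$-modules $X$ together with an $O_B$-linear quasi-isogeny $\varrho$ of height $0$ from $\mathbb{X}$ to $X$ modulo $p$.

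A quasi-endomorphism $u$ of $\mathbb{X}$ defines a closed formal subscheme $Z(u)\subset\M$, the locus where $\varrho u\varrho^{-1}$ lifts to an endomorphism of $X$ (\cite{RZ}, Proposition 2.9). Dividing its structure sheaf by the sections with finite support gives $Z(u)^{\rm pure}$. Let $V$ be the space of traceless elements in $\End^0_{O_B}(\mathbb{X})\cong M_2(\Qp)$, with the quadratic form $y\mapsto y^2$. Gram matrices refer to the bilinear form $\frac12(yy'+y'y)$. For $y\in V$, the cycle $Z(y)$ is called \emph{special} and $Z(\Pi^{-1}y)$ is called \emph{antispecial}.

Terstiege \cite{T1} indexes antispecial cycles by the $*$-special endomorphisms $j=b_*s_j$, where $s_j\in V$ and $b_*\in B$ satisfies $b_*^2=\eta_*p$ with $\eta_*\in\Zp^\times$. To translate, put $y=ps_j$. Then his $q(j)$ is $y^2$, and $Z(j)=Z(\Pi^{-1}y)$ because $j\in O_B^\times\Pi^{-1}y$. We reprove the three main theorems of \cite{T1} (Theorems 0.1, 0.2 and 0.5 there), without the restrictions made there for $p=3$.

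\begin{The}\label{A}
Let $0\ne y\in V$ and $j=\Pi^{-1}y$. If $y^2\notin p\Zp$, then $Z(j)$ is empty. Otherwise $Z(j)$ is a divisor in $\M$, and
\[
Z(j)=Z(y)^{\rm pure}.
\]
\end{The}

The proof compares the two cycles over fields and then on the first infinitesimal neighbourhood of $Z(j)$.

The intersection multiplicity of cycles is the Euler--Poincar\'e characteristic of the derived tensor product of their structure sheaves, computed with lengths over $W$.

\begin{The}\label{B}
Let $y_1,y_2\in V$ have Gram matrix $GL_2(\Zp)$-equivalent to $\diag(\eta_1p^{\beta_1},\eta_2p^{\beta_2})$, with $\eta_i\in\Zp^\times$ and $1\le\beta_1\le\beta_2$. Put $j_i=\Pi^{-1}y_i$. Then
\begin{equation}\label{main}
(Z(j_1),Z(j_2))=\beta_1+\beta_2+1-N(y_1,y_2),
\end{equation}
where $N(y_1,y_2)$ is the number of homothety classes of lattices in $\Qp^2$ stable under $y_1$ and $y_2$. Explicitly,
\begin{equation}\label{count}
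N(y_1,y_2)=
\begin{cases}
p^{\beta_1/2}+2\frac{p^{\beta_1/2}-1}{p-1}&\text{$\beta_1$ even, $\eta_1$ a nonsquare,}\\[2pt]
(\beta_2-\beta_1+1)p^{\beta_1/2}+2\frac{p^{\beta_1/2}-1}{p-1}&\text{$\beta_1$ even, $\eta_1$ a square,}\\[2pt]
2\frac{p^{(\beta_1+1)/2}-1}{p-1}&\text{$\beta_1$ odd.}
\end{cases}
\end{equation}
\end{The}

Substituting $\alpha_i=\beta_i-1$ and $\varepsilon_i=\eta_*\eta_i$ gives the formula as printed in \cite{T1}. The reason for (\ref{main}) is the following. The $y_i$ define two vector fields on $\PP^1_W$, whose resultant has valuation $\beta_1+\beta_2$. The part of $\M$ in which the cycles meet is reached by $N-1$ blow-ups, and each of them lowers the intersection number by one.

For the third theorem, let $\mathcal{A}$ be a supersingular $p$-divisible group of height $4$ over $k$, with a special $\mathbb{Z}_{p^2}$-action and a principal polarization $\lambda$ whose Rosati involution $\dagger$ fixes $\delta$. The space $\MHB$ classifies $p$-divisible groups $X$ with a special $\mathbb{Z}_{p^2}$-action and a $\mathbb{Z}_{p^2}$-linear quasi-isogeny of height $0$ from $\mathcal{A}$ to $X$ modulo $p$, such that $\lambda$ lifts to a principal polarization of $X$. It is a formal scheme, formally smooth and formally locally of finite type over $W$ (\cite{RZ}, \cite{KR2}). Each element of
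\[
V'=\{j\in\End^0(\mathcal{A});\ j\delta=-\delta j,\ j^\dagger=j\}
\]
defines a cycle $Z(j)\subset\MHB$ as before, and $Q(j)=j^2$ is a quadratic form on $V'$.

Let $S=\diag(1,-1,1,-\Delta)$, and let $S_r$ be its sum with $r$ hyperbolic planes. The representation densities $\alpha_p(S_r,T)$, recalled in Section 5, are the values at $X=p^{-r}$ of a rational function of $X$. Its derivative at $X=1$ is denoted by $\alpha_p'(S,T)$.

\begin{The}\label{C}
Let $j_1,j_2,j_3\in V'$ have nonsingular Gram matrix $T\in{\rm Sym}_3(\Zp)$. Suppose that $\nu(Q(j_1))=1$ and that $j_2,j_3$ are orthogonal to $j_1$. Then
\[
(Z(j_1),Z(j_2),Z(j_3))=-\frac{p^4}{(p^2+1)(p^2-1)}\,\alpha_p'(S,T).
\]
\end{The}

The left side is given by (\ref{main}). We show that both sides obey the same recursion, so no closed formula for the density is needed.

\medskip

In \cite{T1}, Theorem \ref{A} is proved by testing the local equations of \cite{KR1} on points over $W/p^n$ and over ramified rings, separately for each position of the point in the Bruhat--Tits tree. Theorem \ref{B} is then deduced from the intersection formula of Kudla and Rapoport, which rests on an invariance theorem and a computation by cases (\cite{KR1}, \S\S5--6). Theorem \ref{C} is checked against Katsurada's explicit formula. Terstiege later extended Theorem \ref{C} to all nonsingular $T$ by an induction that starts from \cite{T1}, see \cite{T2}. Li and Zhang \cite{LZ} proved the identity for GSpin Rapoport--Zink spaces of any dimension by partial Fourier transforms, and He and Zhu \cite{HZ} adapted that method to blow-ups of $\M$ and of $\M\times\M$. We use none of these results. Our inputs are Drinfeld's description of $\M$ and its polarization, Grothendieck--Messing theory, and textbook facts on arithmetic surfaces and quadratic forms.

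Several ideas are borrowed. Genestier observed that $Z(y)$ is a fixed point scheme, see \cite{KR1}, \S3. The subtrees of Section 1 appear in \cite{KR1}, \S2, and up to a constant (\ref{count}) is a density computed by Kitaoka \cite{Ki}. Lemma \ref{first}(i) and the reduction in Section 4 are due to Terstiege (\cite{T1}, \S4), and we include their proofs. The first infinitesimal neighbourhood is used as in \cite{H}. Recursions for densities obtained by splitting off a vector go back to \cite{Ki} and \cite{Ka}. Fixed loci on the half plane and their intersections are also treated in the notes \cite{Z}, of which we have seen only the opening. The steps for which we know no earlier source are the deduction of Theorem \ref{A} from Lemmas \ref{radical} and \ref{first}, the blowing down in Section 3, and the comparison through Lemmas \ref{gauss} and \ref{conic}.

Section 1 counts stable lattices. Sections 2 and 3 prove Theorems \ref{A} and \ref{B}. Section 4 passes from $\MHB$ to $\M$, and Section 5 proves Theorem \ref{C}.

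\section{Special endomorphisms and stable lattices}

The vertices of the Bruhat--Tits tree are the homothety classes of lattices in $\Qp^2$. For $L\subset V$, let $\T(L)$ be the set of vertices whose lattices are stable under $L$, and let $N(L)$ be its cardinality. Both depend only on the $\Zp$-span of $L$.

A path of length $d$ is represented, in a suitable basis, by the lattices $\Lambda_i=\Zp e_1+\Zp p^ie_2$ with $0\le i\le d$. If $y=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ preserves $\Lambda_0$, then
\begin{equation}\label{path}
y\Lambda_i\subset\Lambda_i\iff p^i\mid c .
\end{equation}
In particular $\T(L)$ is a subtree, possibly empty.

Suppose that $y,y'\in V$ are orthogonal and have nonzero squares. We may identify $\Qp^2$, as a module, with the \'etale quadratic algebra $K=\Qp[y]$. Since $y'$ anticommutes with $y$, there is $\gamma\in K^\times$ with
\begin{equation}\label{conj}
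y'(z)=\gamma\bar z,\qquad \gamma\bar\gamma=y'^2 .
\end{equation}
For an order $O\subset K$ and $z\in K^\times$, the lattice $zO$ is therefore $y'$-stable if and only if $\gamma\bar z/z\in O$.

\begin{Pro}\label{lattices}
Formula (\ref{count}) holds whenever $0\le\beta_1\le\beta_2$. In particular $\T(y_1,y_2)$ is then finite and nonempty.
\end{Pro}

\begin{proof}
We may assume that the Gram matrix is diagonal. Suppose first that $\beta_1\le1$. Then $\Zp[y_1]$ is the maximal order $O_K$ of $K=\Qp[y_1]$, and the $y_1$-stable lattices are the $zO_K$. Write $y_2(z)=\gamma\bar z$. If $K$ is a field, $\gamma\bar z/z$ has integral norm and so is integral. Thus $N=1$ if $K$ is unramified and $N=2$ if $K$ is ramified. If $K=\Qp\times\Qp$, the classes of the $zO_K$ are indexed by $i=\nu(z_1/z_2)$, and stability means $-\nu(\gamma_2)\le i\le\nu(\gamma_1)$. Thus $N=\beta_2+1$.

Now let $\T(L)$ be finite and nonempty, and let $w$ be a vertex at distance $d\ge1$ from it. Apply (\ref{path}) to the path from $\T(L)$ to $w$. As $\Lambda_1$ is not $L$-stable, some $y\in L$ has $c\in\Zp^\times$. Hence $w\in\T(pL)$ if and only if $d=1$. A subtree with $N$ vertices has $(p+1)N-2(N-1)$ neighbours, so $N(pL)=pN(L)+2$, and
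\[
N(p^nL)=p^nN(L)+2\,\frac{p^n-1}{p-1}.
\]
Take $n=\lfloor\beta_1/2\rfloor$ and $L=\{p^{-n}y_1,p^{-n}y_2\}$.
\end{proof}

\section{Antispecial cycles as divisors}

We recall three standard facts about $\M$.

\medskip\noindent
\textbf{(D1)} \emph{The formal half plane} (\cite{Mu}; \cite{BC}, Chapitre I). For a vertex $v=[\Lambda]$, let $P_v\cong\PP^1_W$ be the scheme of lines in $\Lambda\otimes W$. All $P_v$ have the same generic fibre. For a finite nonempty subtree $\T$, let $P_\T$ be the closure of this generic fibre in $\prod_{v\in\T}P_v$. It is regular, and its special fibre is a union of projective lines $\PP_v$ with dual graph $\T$. A vertex $w\notin\T$ adjacent to $v=[\Lambda]\in\T$ corresponds to a line in $\Lambda/p\Lambda$, hence to a point $x_w\in\PP_v$. The projection $P_\T\to P_v$ is an isomorphism near $x_w$, and $P_{\T\cup\{w\}}$ is the blow-up of $P_\T$ at $x_w$, with exceptional curve $\PP_w$.

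Let $\M_\T$ be the $p$-adic completion of the complement of all the $x_w$ in $P_\T$. The formal half plane over $W$ is the increasing union of the $\M_\T$. In it, $\M_\T$ is the open complement of the components $\PP_w$ with $w\notin\T$.

\medskip\noindent
\textbf{(D2)} \emph{Drinfeld's theorem} (\cite{D}; \cite{BC}, Chapitre II; see also \cite{KR1}, \S1). The space $\M$ is isomorphic to the formal half plane. For a suitable identification $\End^0_{O_B}(\mathbb{X})=M_2(\Qp)$, the automorphism $(X,\varrho)\mapsto(X,\varrho g^{-1})$ corresponds to the natural action of $g$ whenever $\det g\in\Zp^\times$. The $k$-points at which $\Pi$ kills $\Lie X$ are the double points of the special fibre.

\medskip\noindent
\textbf{(D3)} \emph{Drinfeld's polarization} (\cite{BC}, Chapitre III; see \cite{KR3}, Proposition 1.1). There is a principal polarization of $\mathbb{X}$ with $\delta^\dagger=\delta$ and $\Pi^\dagger=-\Pi$. Any such polarization lifts to a principal polarization of the universal object over $\M$.

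\medskip

The two eigenspaces of $\delta$ on the isocrystal of $\mathbb{X}$ are orthogonal symplectic planes. An element $y\in V$ acts on each with trace zero, so $y^\dagger=-y$. Hence $j=\Pi^{-1}y$ satisfies
\begin{equation}\label{adjoint}
j^\dagger=j,\qquad j\delta=-\delta j .
\end{equation}

A nonzero $y\in V$ defines a vector field on the generic fibre of $P_\T$, whose value at a line $\ell$ is the map $\ell\to W[1/p]^2/\ell$ induced by $y$. We regard it as a rational section of the anticanonical bundle $\omega_{P_\T/W}^{-1}$ and denote its divisor by $D_\T(y)$. If $v\in\T(y)$ and $y=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ in a basis of the corresponding lattice, then $D_v(y)\subset P_v$ is the scheme of $y$-stable lines. Its equation is the binary form
\begin{equation}\label{form}
f_y(\xi)=\det(\xi,y\xi)=c\xi_1^2-2a\xi_1\xi_2-b\xi_2^2 .
\end{equation}
For the blow-up $\sigma:P_{\T\cup\{w\}}\to P_\T$, the canonical bundle is $\sigma^*\omega_{P_\T/W}\otimes\cO(\PP_w)$. Therefore
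\begin{equation}\label{blowup}
D_{\T\cup\{w\}}(y)=\sigma^*D_\T(y)-\PP_w .
\end{equation}

\begin{Pro}\label{fixed}
Let $0\neq y\in V$ with $y^2\in p\Zp$. Then $Z(y)$ meets only components $\PP_v$ with $v\in\T(y)$. For every finite nonempty subtree $\T\subset\T(y)$, the divisor $D_\T(y)$ is effective and coincides with $Z(y)^{\rm pure}$ on $\M_\T$.
\end{Pro}

\begin{proof}
Put $g=1+y$. Since $\det g=(1+y)(1-y)\in\Zp^\times$, the element $y$ lifts to an endomorphism if and only if $g$ lifts to an automorphism. So $Z(y)$ is the fixed point scheme of $g$. The components through a fixed point form a $g$-stable vertex or edge. As $\det g$ is a unit, $g$ inverts no edge, and it preserves any lattice whose class it fixes. This proves the first assertion.

The embedding $P_\T\subset\prod P_v$ is $g$-equivariant, and the fixed point scheme on $P_v$ is $D_v(y)$. Hence the fixed point scheme on $P_\T$ is the intersection of the pullbacks of the $D_v(y)$. By (\ref{blowup}), the pullback of $D_v(y)$ is $D_\T(y)+E_v$, where $E_v$ is effective and supported on the $\PP_w$ with $w\ne v$. Letting $v$ vary shows that $D_\T(y)$ is effective. The ideal of the fixed point scheme is
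\[
\cO(-D_\T(y))\cdot\sum_{v\in\T}\cO(-E_v),
\]
and $\bigcap E_v$ is finite. Since a divisor on a regular scheme has no embedded points, the result follows.
\end{proof}

In the next two lemmas, $R$ is the completed local ring at a $k$-point and $X$ is the universal $p$-divisible group over it. Recall that $p$-divisible groups over $\Spf$ and over $\Spec$ of a complete noetherian local ring form equivalent categories (\cite{Me}, II.4.16).

\begin{Lem}\label{radical}
Let $y\in V$ with $y^2\in p\Zp$, and let $I\subset J$ be the ideals of $Z(y)$ and $Z(\Pi^{-1}y)$ in a completed local ring $R$ of $\M$. Then every prime ideal containing $I$ contains $J$.
\end{Lem}

\begin{proof}
Let $\mathfrak p\supset I$ be prime. Over $R/\mathfrak p$, the element $y$ is an $O_B$-linear endomorphism of $X$. We have to show that it factors through the isogeny $\Pi$, that is, that it kills $X[\Pi]$. This group scheme is finite flat of order $p^2$, so we may check this over an algebraic closure of the fraction field of $R/\mathfrak p$. Note that $y^2$ kills $X[\Pi]$.

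In characteristic $0$, the group $X[\Pi]$ is a line over $O_B/\Pi=\mathbb{F}_{p^2}$. The element $y$ acts on it by a nilpotent scalar, hence by zero.

In characteristic $p$, let $M=M_0\oplus M_1$ be the covariant Dieudonn\'e module of $X$, graded by the eigenspaces of $\delta$. The Dieudonn\'e module of $X[\Pi]$ is $M_0/\Pi M_1\oplus M_1/\Pi M_0$, of length $2$. The Verschiebung $\mathsf V$ commutes with $\Pi$, and both $M_i/\mathsf VM_{i+1}$ have length $1$. Computing the length of $M_0/\Pi\mathsf VM_0$ in the two possible orders shows that the two summands have equal length. So they are lines, and $y$ again acts on each by a nilpotent scalar.
\end{proof}

\begin{Lem}\label{first}
Let $R$ be a completed local ring of $\M$ or of $\MHB$. Let $j$ be a quasi-endomorphism of $\mathbb{X}$, resp.\ $\mathcal{A}$, satisfying (\ref{adjoint}), and let $J\subset R$ be the ideal of $Z(j)$.
\begin{enumerate}
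\item[(i)] The ideal $J$ is principal.
\item[(ii)] In the case of $\M$, the ideal $I$ of $Z(j\Pi)$ satisfies $I+J^2=\mathfrak cJ+J^2$ for an ideal $\mathfrak c$ of finite colength.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $J\ne R$. Let $\mathbb{D}$ be the value on $R$ of the covariant crystal of $X$, with Hodge filtration $\mathcal F\subset\mathbb{D}$. The polarization gives a perfect alternating form with $\mathcal F^\perp=\mathcal F$, for which the eigenspaces $\mathbb{D}_0,\mathbb{D}_1$ of $\delta$ are orthogonal. Since $\mathcal F$ is dual to $\mathbb{D}/\mathcal F=\Lie X$, it has a basis $f_0\in\mathbb{D}_0$, $f_1\in\mathbb{D}_1$.

We use Grothendieck--Messing theory for the square-zero ideal $J/J^2$ (\cite{Me}, V.1.6, applied to the artinian quotients). An endomorphism $u$ of $X$ over $R/J$ acts on $\mathbb{D}/J^2\mathbb{D}$, compatibly with products and adjoints. For $J^2\subset\mathfrak b\subset J$, it lifts to $R/\mathfrak b$ if and only if it preserves $\mathcal F$ modulo $\mathfrak b$. So the image in $R/J^2$ of the ideal of $Z(u)$ is generated by the four elements $\langle uf_a,f_b\rangle$.

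Take $u=j$. It interchanges $\mathbb{D}_0$ and $\mathbb{D}_1$ and is self-adjoint, so
\[
\langle jf_0,f_0\rangle=\langle jf_1,f_1\rangle=0,\qquad
\langle jf_0,f_1\rangle=-\langle jf_1,f_0\rangle=:\phi .
\]
Thus $\phi$ generates $J/J^2$, and Nakayama's lemma gives (i).

For (ii), write $\Pi f_0=c_0f_1$ and $\Pi f_1=c_1f_0$, and put $\mathfrak c=(c_0,c_1)$. For $u=j\Pi$ the four elements are $-c_0\phi$, $0$, $0$, $c_1\phi$, which gives the stated equality. The ideal $\mathfrak c$ contains $c_0c_1=\pi$ and defines the locus where $\Pi$ kills $\mathcal F$, or dually $\Lie X$. By (D2) this locus is supported at the double points, so $\mathfrak c$ has finite colength.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $Z(j)\neq\emptyset$, then $j^2=y^2/\pi$ lies in $\Zp$. So assume $y^2\in p\Zp$. It suffices to work in a completed local ring $R$, which is regular of dimension $2$. Let $I\subset J$ be as in Lemma \ref{radical}. Proposition \ref{fixed} shows that $I\ne0$. Hence $J$ is a nonzero principal ideal, and $Z(j)$ is a divisor.

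Write $I=\mathfrak aJ$. Cancelling $J$ in Lemma \ref{first}(ii) gives
\[
\mathfrak a+J=\mathfrak c+J .
\]
A prime ideal containing $\mathfrak a$ contains $I$, hence $J$ by Lemma \ref{radical}, hence $\mathfrak c$. Therefore $J/I\cong R/\mathfrak a$ has finite length. As $R/J$ has no nonzero submodule of finite length, $J$ is the ideal of $Z(y)^{\rm pure}$.
\end{proof}

\section{Intersection calculus by blowing down}

On a regular flat projective curve over $W$, divisors $D,D'$ that are disjoint on the generic fibre have an intersection number $(D,D')$. It is bilinear, and it equals $\chi(\cO_D\Lt\cO_{D'})$ for effective divisors. If $\sigma$ is the blow-up of a closed point, with exceptional curve $E$, then $(\sigma^*D,\sigma^*D')=(D,D')$, $(\sigma^*D,E)=0$ and $(E,E)=-1$ (see \cite{L}, Chapter 9). Hence
\begin{equation}\label{drop}
(\sigma^*D-E,\ \sigma^*D'-E)=(D,D')-1 .
\end{equation}
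Let $y_1,y_2$ be as in Theorem \ref{B}, and put $\T=\T(y_1,y_2)$. By Proposition \ref{lattices} this is a finite nonempty subtree.

\begin{Lem}\label{res}
For $v\in\T$, the divisors $D_v(y_1)$ and $D_v(y_2)$ are disjoint on the generic fibre, and
\[
(D_v(y_1),D_v(y_2))=\beta_1+\beta_2 .
\]
\end{Lem}

\begin{proof}
The resultant of two forms $f_i=A_i\xi_1^2+B_i\xi_1\xi_2+C_i\xi_2^2$ is given by
\[
4\Res(f_1,f_2)=(B_1B_2-2A_1C_2-2A_2C_1)^2-(B_1^2-4A_1C_1)(B_2^2-4A_2C_2).
\]
The right side is minus the Gram determinant of $f_1,f_2$ for the discriminant form $B^2-4AC$. The discriminant of (\ref{form}) is $4y^2$. So $\Res(f_{y_1},f_{y_2})$ is $-4$ times the Gram determinant of $y_1,y_2$, and has valuation $\beta_1+\beta_2$.

It remains to recall that the intersection number is the valuation of the resultant. Multiplying $f_1$ by $p$ adds $2$ to both numbers. So we may assume that $f_1$ is primitive, and then that it is monic in a suitable affine coordinate $\xi$ over $W$. The intersection number is now the length of the cokernel of $f_2$ on $W[\xi]/(f_1)$, and the determinant of this map is the resultant.
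\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A} and Proposition \ref{fixed}, the intersection $Z(j_1)\cap Z(j_2)$ lies in $\M_\T$, and there $Z(j_i)=D_\T(y_i)$.

The intersection $D_\T(y_1)\cap D_\T(y_2)$, formed in $P_\T$, also lies in $\M_\T$. Indeed, it misses the generic fibre by Lemma \ref{res}. If it contained a point $x_w$, the corresponding line in $\Lambda/p\Lambda$ would be stable under $y_1$ and $y_2$, and $w$ would belong to $\T$.

We may therefore compute on $P_\T$. This scheme is obtained from any $P_v$ with $v\in\T$ by $N(y_1,y_2)-1$ blow-ups. By (\ref{blowup}), (\ref{drop}) and Lemma \ref{res},
\[
(Z(j_1),Z(j_2))=(D_\T(y_1),D_\T(y_2))=\beta_1+\beta_2-\bigl(N(y_1,y_2)-1\bigr).
\]
Formula (\ref{count}) is Proposition \ref{lattices}.
\end{proof}

\begin{Rem}
If $y^2$ is a unit, Proposition \ref{fixed} holds with the same proof, taking $g=y$. So the argument computes $(Z(y_1)^{\rm pure},Z(y_2)^{\rm pure})$ for all $\beta_1\ge0$. It recovers the formula of \cite{KR1}, Theorem 6.1, together with its independence of the basis.
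\end{Rem}

\section{Application to Hirzebruch--Zagier cycles}

Let $j_1,j_2,j_3$ be as in Theorem \ref{C}, and let $T'$ be the Gram matrix of $j_2,j_3$. Put
\[
\Pi=\delta j_1,\qquad \pi=\Pi^2=-\Delta Q(j_1).
\]
Then $\delta$ and $\Pi$ make $\mathcal{A}$ a special formal $O_B$-module, which we take as $\mathbb{X}$. We have $\Pi^\dagger=-\Pi$. A point of $Z(j_1)$ is the same as a point of $\M$ at which $\lambda$ lifts to a principal polarization. Thus $Z(j_1)=\M$ by (D3).

For $i=2,3$, the element $j_i$ anticommutes with $\delta$ and $j_1$. So it commutes with $\Pi$, and $y_i=\Pi j_i$ commutes with $O_B$. Since $y_i^\dagger=-y_i$, we have $y_i\in V$. The Gram matrix of $y_2,y_3$ is $\pi T'$, and $\M\cap Z(j_i)$ is the antispecial cycle $Z(\Pi^{-1}y_i)$.

\begin{Pro}\label{triple}
We have $(Z(j_1),Z(j_2),Z(j_3))=\nu(\det T')+3-N(y_2,y_3)$.
\end{Pro}

\begin{proof}
Let $R$ be the completed local ring of $\MHB$ at a $k$-point of $\M$. It is a domain. By Lemma \ref{first}(i), the cycle $Z(j_i)$ has a single equation $h_i\in R$. For $i=2,3$, the restriction of $h_i$ to $\M$ is a non-zero-divisor by Theorem \ref{A}. So $R\xrightarrow{h_i}R$ is a resolution of $R/(h_i)$ which stays injective on $\M$. This gives $\cO_\M\Lt\cO_{Z(j_i)}=\cO_{\M\cap Z(j_i)}$, and hence
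\[
\cO_{Z(j_1)}\Lt\cO_{Z(j_2)}\Lt\cO_{Z(j_3)}
=\cO_{\M\cap Z(j_2)}\Lt_{\cO_\M}\cO_{\M\cap Z(j_3)} .
\]
Now apply (\ref{main}) to $y_2,y_3$.
\end{proof}

\section{Comparison with representation densities}

Let $M$ be a nondegenerate quadratic $\Zp$-lattice with integral bilinear form $(\ ,\ )$, and give it volume $1$. For a nonsingular symmetric $n\times n$ matrix $T$, the representation density is
\[
\alpha_p(M,T)=\lim_{s\to\infty}p^{sn(n+1)/2}\,{\rm vol}\{x\in M^n;\ ((x_a,x_b))\equiv T \bmod p^s\}.
\]
It depends only on the $GL_n(\Zp)$-class of $T$. The Gram map is a submersion over nonsingular matrices, so $\alpha_p(M,T)$ is the volume of its fibre over $T$ for the quotient measure. For $n=1$ we call this measure $\mu$. For fixed $x$, the linear form $(x,\cdot)$ on $M$ is uniformly distributed on the ideal $(x,M)$. Hence Fubini's theorem gives
\begin{equation}\label{fubini}
\alpha_p(M,\langle t\rangle\perp T')=\int_{x\in M,\ (x,x)=t}[\Zp:(x,M)]^{n-1}\,\alpha_p(x^\perp,T')\,d\mu(x)
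\end{equation}
for $T'$ of size $n-1$. Here $\langle a_1,\dots,a_m\rangle$ denotes a diagonal form. We put
\[
H=\langle1,-1\rangle,\qquad U_r=\langle1,-\Delta\rangle\perp H^r,\qquad M_r=U_r\perp\langle\Delta\pi\rangle,
\]
so that $S_r=U_{r+1}$. From now on $r\ge1$ and $X=p^{-r}$. The nonsplit quadratic space $U_r/pU_r$ has dimension $2r+2$ and contains $(p^{r+1}+1)(p^r-1)$ nonzero isotropic vectors.

\begin{Lem}\label{split}
Let $M=U_r\perp M'$, where the form on $M'$ is divisible by $p$, and let $0\ne t\in p\Zp$. The vectors $x$ whose component in $U_r$ is nonzero modulo $p$ contribute
\[
(1+X/p)(1-X)\,\alpha_p(U_{r-1}\perp M'\perp\langle-t\rangle,\,T')
\]
to the integral (\ref{fubini}).
\end{Lem}

\begin{proof}
The component reduces to a nonzero isotropic vector. By Hensel's lemma each such vector accounts for measure $p^{-2r-1}$, so the total measure is $(1+X/p)(1-X)$.

Given $x$, choose $x'$ with $(x,x')=1$. The span of $x,x'$ has determinant $\equiv-1$ modulo $p$, so it is an orthogonal summand isometric to $H$. Its complement is $U_{r-1}\perp M'$ by Witt cancellation over $\Zp$ (\cite{O}, 92:3). The complement of $x$ in $H$ is $\langle-t\rangle$.
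\end{proof}

\begin{Lem}\label{gauss}
For nonzero $t,t'\in\Zp$, the density $\alpha_p(M_{r-1}\perp\langle-t\rangle,t')$ is a polynomial $G(X)$, and
\[
G(1)=2-\alpha_p(\langle\pi,-t\rangle,t').
\]
\end{Lem}

\begin{proof}
Let $\psi$ be a character of $\Qp$ with kernel $\Zp$, and put $\tau(u)=\int_{\Zp}\psi(uz^2)\,dz$. By orthogonality of characters,
\[
\alpha_p(\langle a_1,\dots,a_m\rangle,t')=1+\sum_{i\ge1}\int_{\nu(u)=-i}\psi(-t'u)\,\tau(a_1u)\cdots\tau(a_mu)\,du .
\]
The terms with $i>\nu(t')+1$ vanish, because $\tau$ is invariant under multiplication by $1+p\Zp$.

For $\nu(u)=-i\le0$, the evaluation of quadratic Gauss sums gives $\tau(u)\tau(-u)=p^{-i}$ and $\tau(\Delta u)=(-1)^i\tau(u)$. In the $i$-th integral, $U_{r-1}$ therefore contributes the factor $(-X)^i$, and $\langle\Delta\pi\rangle$ contributes $(-1)^{i-1}\tau(\pi u)$. So if $1+\sum c_i$ is the series for $\langle\pi,-t\rangle$, then $G(X)=1-\sum c_iX^i$.
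\end{proof}

\begin{Lem}\label{conic}
Let $y,y'\in V$ be orthogonal, with $y^2=\pi t$ and $y'^2=\pi t'$ for nonzero $t,t'\in\Zp$. Then
\[
\alpha_p(\langle\pi,-t\rangle,t')=N(y,y')-N(y/p,y').
\]
\end{Lem}

\begin{proof}
Use the notation of (\ref{conj}), and put $O=\Zp[y]$, a local ring with maximal ideal $(p,y)$. A $y$-stable lattice $\Lambda$ fails to be $y/p$-stable exactly when the traceless endomorphism $y$ of $\Lambda/p\Lambda$ is nonzero, that is, has a cyclic vector. This means that $\Lambda=zO$ for some $z\in K^\times$. So the right side counts the classes $z\in K^\times/\Qp^\times O^\times$ with $\gamma\bar z/z\in O$. By Hilbert's Theorem 90, the map $z\mapsto\gamma\bar z/z$ identifies these classes with the orbits of $\Gamma=\{\bar z/z;\ z\in O^\times\}$ on the conic
\[
C=\{a+by\in O;\ a^2-\pi tb^2=\pi t'\}.
\]

\noindent\textbf{Claim:} \emph{Each orbit has volume $1$ for the measure $|db/2a|$.}

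This is the quotient measure on the fibres of the norm. It is preserved by multiplication by any $w\in K^\times$, since $da\wedge db$ and the norm are both multiplied by $w\bar w$. So it suffices to treat $\Gamma$ itself. This group consists of the $w\in O$ of norm $1$ with $w\equiv1$ modulo $(p,y)$; such a $w$ equals $\bar z/z$ for the unit $z=1+\bar w$. Thus $\Gamma$ is parametrized bijectively by $b\in\Zp$, with $a$ a unit. This proves the claim.

The number of orbits is therefore the volume of $C$. On $C$ we can write $a=\pi a'$ with $a'\in\Zp$. The equation becomes $\pi a'^2-tb^2=t'$ and the measure becomes $|db/2\pi a'|=\mu$. So the volume is $\alpha_p(\langle\pi,-t\rangle,t')$.
\end{proof}

For $y,y'\in V$ with nonsingular Gram matrix $\pi T'$, put
\[
e(y,y')=\nu(\det T')+3-N(y,y').
\]
In the situation of Lemma \ref{conic}, the last two lemmas combine to give
\begin{equation}\label{step}
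G(1)=e(y,y')-e(y/p,y').
\end{equation}

\begin{Pro}\label{density}
Let $y,y'\in V$ have Gram matrix $\pi T'$, with $T'$ integral and nonsingular. Then $\alpha_p(M_r,T')=(1+X/p)F_{y,y'}(X)$ for a polynomial $F_{y,y'}$ satisfying
\[
F_{y,y'}(1)=0,\qquad F_{y,y'}'(1)=-e(y,y').
\]
\end{Pro}

\begin{proof}
We use induction on $\nu(\det T')$. The statement depends only on the span of $y,y'$, so we may assume $T'=\langle t,t'\rangle$ with $\nu(t)\ge\nu(t')$. As $y,y'$ generate the split quaternion algebra, the Hilbert symbol $(\pi t,\pi t')$ equals $1$. In (\ref{fubini}), write $x=(u,z)$ with $u\in U_r$ and $z\in\Zp$, so that
\[
(u,u)+\Delta\pi z^2=t .
\]
By Lemma \ref{split}, the vectors with $u\notin pU_r$ contribute $(1-X)G(X)$ to $F_{y,y'}$ if $p\mid t$.

\medskip\noindent\textbf{First case:} $\nu(t)\ge2$. If $u\in pU_r$, then $p\mid z$, so $x\in pM_r$. Multiplication by $p$ scales $\mu$ by $p^{2-(2r+3)}$ and the index in (\ref{fubini}) by $p$. So these vectors contribute $X^2\alpha_p(M_r,\langle t/p^2,t'\rangle)$ to the density. Hence
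\[
F_{y,y'}(X)=X^2F_{y/p,y'}(X)+(1-X)G(X),
\]
and the assertion follows from (\ref{step}) and the induction hypothesis.

\medskip\noindent\textbf{Second case:} $\nu(t)=1$. We may assume $t=\pi$. Indeed, if $\nu(t')=0$, the Hilbert symbol shows that $t/\pi$ is a square, and if $\nu(t')=1$, the unimodular binary form $T'/\pi$ represents $1$. Now $u\in pU_r$ is impossible, as it would give $\Delta z^2\equiv1$ modulo $p$. So $F_{y,y'}=(1-X)G$. Since $(y/p)^2$ is the square of a unit, Proposition \ref{lattices} gives $N(y/p,y')=\nu(t')+2$. Thus $e(y/p,y')=0$, and (\ref{step}) again gives the assertion.

\medskip\noindent\textbf{Third case:} $\nu(t)=0$. The Hilbert symbol shows that $T'\cong H$. Each nonzero isotropic vector of $U_r/pU_r$ extends to a hyperbolic pair in $p^{2r}$ ways, and by Hensel's lemma each pair contributes $p^{3-2(2r+2)}$ to the density. Hence $F_{y,y'}=1-X$. By Proposition \ref{lattices}, $e(y,y')=3-2=1$.
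\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We have $T=\langle Q(j_1)\rangle\perp T'$ and $\langle-Q(j_1)\rangle\cong\langle\Delta\pi\rangle$. Since $\nu(Q(j_1))=1$, every vector of norm $Q(j_1)$ in $S_r=U_{r+1}$ is nonzero modulo $p$. Lemma \ref{split}, with $r+1$ in place of $r$ and $M'=0$, and Proposition \ref{density} give
\[
\alpha_p(S_r,T)=\Bigl(1+\frac X{p^2}\Bigr)\Bigl(1-\frac Xp\Bigr)\alpha_p(M_r,T')
=\Bigl(1+\frac X{p^2}\Bigr)\Bigl(1-\frac{X^2}{p^2}\Bigr)F_{y_2,y_3}(X)
\]
for all $r\geq1$. Differentiating at $X=1$ yields
\[
\alpha_p'(S,T)=-(1+p^{-2})(1-p^{-2})\,e(y_2,y_3).
\]
By Proposition \ref{triple}, $e(y_2,y_3)=(Z(j_1),Z(j_2),Z(j_3))$.
\end{proof}

\end{document}
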